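# Unavoidable Subgraphs in Ordered Graphs with Large Chromatic Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordered graph $H$ is *unavoidable* if the ordered graphs with no copy of $H$ have bounded chromatic number. Axenovich, Rollin and Ueckerdt asked which ordered graphs are unavoidable, and left the connected case open. We settle that case. A connected ordered graph is unavoidable exactly when it excludes eleven explicit graphs with at most four edges, and otherwise it is avoided by graphs of arbitrarily large girth and chromatic number. The characterization extends to all ordered graphs whose components do not cross. For crossing components we find new obstructions, and we classify all ordered graphs with at most three edges.

## 1 Introduction

Graphs here are finite and have no loops or parallel edges. Excluding a fixed graph $H$ as a subgraph bounds the chromatic number $\chi$ precisely when $H$ is a forest. One direction is a greedy embedding, and the other follows from Erdős's graphs of large girth and large chromatic number [7]. For tournaments, Berger et al. [3] determined which single excluded subtournaments bound the chromatic number, and Kim and Kim [13] studied excluded sets.

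We treat the same problem for *ordered graphs*, that is, graphs with a linear order on their vertices. An ordered graph $G$ *contains* $H$ if some order-preserving injection from $V(H)$ to $V(G)$ sends edges to edges. Otherwise $G$ is *$H$-free*. A neighbor of $v$ is a *left* or *right* neighbor according as it precedes or follows $v$. Edges $uv$ and $xy$ *cross* if $u<x<v<y$. The *mirror* $\overline H$ is $H$ with its order reversed. We write $\langle 12,14,23\rangle$ for the graph on $1<2<3<4$ with the listed edges, and similarly for other lists.

**Definition 1.1.** Let $f(H)$ be the supremum of $\chi(G)$ over all $H$-free ordered graphs $G$. We call $H$ *unavoidable* if $f(H)$ is finite, and *avoidable* otherwise.

Subgraphs and mirrors of unavoidable graphs are unavoidable. Axenovich, Rollin and Ueckerdt [2] discovered that some ordered forests are avoidable, and asked for a characterization. The following small graphs will be needed:

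$$
\begin{gathered}
K_3=\langle 12,13,23\rangle,\\
B_1=\langle 12,14,23\rangle,\qquad B_2=\langle 12,14,34\rangle,\qquad B_3=\langle 12,15,34\rangle,\\
P_1=\langle 12,13,24\rangle,\qquad P_2=\langle 13,14,24\rangle,\\
Q_1=\langle 13,15,23,24\rangle,\qquad Q_2=\langle 13,14,23,25\rangle.
\end{gathered}
$$

Let $\mathcal O$ consist of these graphs and their mirrors. It has thirteen members, and eleven of them are connected. The graphs $B_i$ and $\overline{B_i}$ are called *bonnets*. A path is *tangled* if its leftmost or rightmost vertex splits it into two subpaths that cross, as in $P_1$, $P_2$ and $Q_2$. The known results include the following.

- A graph containing a cycle, a bonnet or a tangled path is avoidable. A graph without crossing edges is unavoidable if and only if it is a forest with no bonnet [2].
- The connected case reduces to the *monotonically alternating trees* of [2], where it was left open. The path $Q_1$ is such a tree.
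- Every ordered matching is unavoidable, by a theorem of Bourneuf, Cocquet, Tang and Thomassé [4]. Briański, Davies and Walczak have announced an induced version (see [15]).

### 1.1 Ordered graphs with large chromatic number

Our method comes from Kim and Kim [13], who obtain necessary conditions by intersecting several hereditary classes of unbounded chromatic number. One of their classes arises from a construction in [3] in which nearby edges have very different lengths. Cutting the order at its widest gap then meets each component in at most one edge. Another class alternates single vertices with copies of the previous tournament.

The operation below uses both features. It alternates the vertices of the old graph with blocks of smaller scale, and we will give the edges at each new vertex different scales. We will also control which scales occur next to each other. This lets us avoid graphs such as $Q_1$, which pass the cut test of [13].

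**Construction of tree extensions.** Let $G$ have vertices $1<\dots<m$, where $m\ge2$, and let $L\ge1$. *Words* are over $[m]=\{1,\dots,m\}$. For each word $s$ of length $L$, take a set $W_s$ of *new* vertices. For each shorter word $s$, take some disjoint copies of $G$, which *sit at* $s$, and let $S_{si}$ be the set of their $i$th vertices. Order each $W_s$ and each $S_t$ arbitrarily. Put $U_s=W_s$ if $|s|=L$, and otherwise let $U_s$ be the concatenation

$$U_{s1},\ S_{s1},\ U_{s2},\ S_{s2},\ \dots,\ U_{sm},\ S_{sm}.$$

A *tree extension* of $G$ has vertex set $U_\emptyset$. Its edges are those of the copies, together with some edges that join $W_s$ to $S_t$, where $t$ is a nonempty prefix of $s$. Thus a new vertex has no left neighbor, and the right neighbors of any other vertex lie in its own copy.

In Section 2 we prove the following.

**Theorem 1.2.** *For every $H\in\mathcal O$ and all $k,g$, some $H$-free ordered graph has chromatic number at least $k$ and girth at least $g$.*

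### 1.2 Graphs whose components do not cross

If $H_1$ and $H_2$ are ordered graphs, $H_1\circ H_2$ is obtained by placing $H_1$ before $H_2$ and identifying the last vertex of $H_1$ with the first vertex of $H_2$.

**Definition 1.3.** A *$z$-tree* is an ordered tree obtained from one edge by repeatedly applying the following step or its mirror: add a new last vertex, and join it to a neighbor of the old last vertex. A *$z$-chain* is a graph $Z_1\circ\dots\circ Z_r$ in which every $Z_i$ is a $z$-tree.

The $z$-trees were introduced, in an equivalent form, by Füredi, Kostochka, Mubayi and Verstraëte [10], who showed that they are the ordered trees with linear extremal function. A $z$-tree has a left side and a right side, and every edge joins the two sides. Its initial edge joins the last vertex of the left side to the first vertex of the right side.

**Theorem 1.4.** *Let $H$ be an ordered graph in which any two crossing edges belong to the same component. The following are equivalent.*

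1. *$H$ is unavoidable.*
2. *$H$ contains no member of $\mathcal O$.*
3. *Every component of $H$ with an edge is a $z$-chain, and $H$ contains neither $B_3$ nor $\overline{B_3}$.*

This includes the non-crossing characterization of [2], and it decides every connected graph.

**Corollary 1.5.** *Let $H$ be a connected ordered graph with at least two vertices. If $H$ is a $z$-chain, then $f(H)\le 2|V(H)|-3$. Otherwise there are $H$-free graphs of arbitrarily large girth and chromatic number.*

In particular, a monotonically alternating tree is unavoidable if and only if it is a $z$-tree. Both statements are proved in Section 5.

Gishboliner, Kravtsov and Li [11] study the ordered trees whose Ramsey number against $K_n$ is $O(n)$. Unavoidable trees have this property, so a superlinear lower bound for a tree shows that it is avoidable. Their results may therefore overlap with Corollary 1.5 once its girth condition is dropped. We have not determined the extent of this overlap, and we use nothing from [11].

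### 1.3 Crossing components

Further obstructions appear when components cross. Let

$$F_1=\langle 13,15,24\rangle,\qquad F_2=\langle 12,14,35\rangle,\qquad F_3=\langle 13,35,24\rangle .$$

Each is a two-edge path together with one more edge. None contains a cycle, a bonnet or a tangled path.

**Theorem 1.6.** *The forests $F_1$, $F_2$ and $F_3$ are avoidable.*

The proof is in Section 3. It yields a restriction on all unavoidable graphs.

**Corollary 1.7.** *Let $H$ be unavoidable, and let $x<y$ be right neighbors of a vertex $a$. Then no vertex strictly between $x$ and $y$ has a neighbor after $a$.*

Indeed, such a neighbor gives $F_1$ if it precedes $x$, gives $F_2$ if it follows $y$, and gives a bonnet otherwise. For example, the Davenport–Schinzel forests $\langle 13,15,24,26\rangle$ and $\langle 14,16,23,25\rangle$ of Füredi and Hajnal [9] are avoidable.

In Section 5 we show that the list is now complete for three edges.

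**Theorem 1.8.** *An ordered graph with at most three edges is unavoidable if and only if it contains no member of $\mathcal O$, and none of $F_1,F_2,F_3$ or their mirrors.*

Together with Corollary 1.5, this decides every ordered graph with at most five vertices. We do not settle the general case of crossing components, where Proposition 2.4 shows that the list must grow. The following special case seems a natural next step.

**Question 1.9.** Let $H$ be a disjoint union of stars whose centers precede all leaves. Is $H$ unavoidable whenever it is $F_1$-free?

## 2 Classes of ordered graphs with unbounded chromatic number

This section proves Theorem 1.2. Bonnets are avoided in [2] by means of shift graphs, and the following theorem lets us add large girth.

**Theorem 2.1** (Nešetřil and Rödl [14]). *For every graph $S$ and every $g$, there is a graph $G$ of girth at least $g$ that has a homomorphism to $S$ and satisfies $\chi(G)=\chi(S)$.*

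**Proposition 2.2.** *There are ordered graphs of arbitrarily large girth and chromatic number that contain none of $K_3,B_1,B_2,B_3$.*

*Proof.* The shift graph has vertices $(i,j)$ for $1\le i<j\le n$, with $(i,j)$ adjacent to $(j,l)$. Its chromatic number is at least $\log_2 n$ [8]. Apply Theorem 2.1 to it, and order $G$ by the first coordinate of the image, breaking ties arbitrarily.

The vertices with a given first coordinate form an independent interval, and the right neighbors of any vertex lie in one such interval. In each of the four graphs, however, an edge lies in the interval spanned by two right neighbors of the first vertex. ∎

The next lemma is a hypergraph variant of the construction in [3] with edges of different lengths. For $W=[m]^L\times[N]$ and a word $s$ with $|s|\le L$, let $W_s$ be the set of elements whose first coordinate begins with $s$. For $|s|<L$, an *$s$-edge* is a set consisting of one element from each of $W_{s1},\dots,W_{sm}$.

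**Lemma 2.3.** *For all $m\ge2$, $k\ge1$ and $g\ge3$, there are $L,N$ and a hypergraph on $W$ such that*

- *every hyperedge is an $s$-edge for some $s$;*
- *for each $s$, the hyperedges that are $s$-edges are pairwise disjoint;*
- *the incidence graph has no cycle of length less than $2g$;*
- *every $k$-coloring of $W$ has a monochromatic hyperedge.*

*Proof.* Let $n=m^LN$ and $\varepsilon=1/(8k)$. For each $s$ with $|s|<L$, order each of $W_{s1},\dots,W_{sm}$ uniformly at random, all choices being independent. For every $j$, make their $j$th elements a hyperedge. The first two properties then hold.

(1) *If $L$ is large in terms of $m$ and $k$, then a fixed set $A\subseteq W$ with $|A|\ge n/(2k)$ contains no hyperedge with probability at most $e^{-n}$.*

Put $d(s)=|A\cap W_s|/|W_s|$. Call $s$ *good* if $|s|<L$ and $d(si)\ge\varepsilon$ for all $i$. Let $s_0,\dots,s_L$ be the prefixes of a uniformly random word of length $L$. Then $d(s_\ell)$ is a martingale with values in $[0,1]$, so

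$$\sum_{\ell<L}\mathbb E\big(d(s_{\ell+1})-d(s_\ell)\big)^2\le1 .$$

Its mean is at least $4\varepsilon$, so $d(s_\ell)\ge2\varepsilon$ with probability at least $2\varepsilon$. If $d(s_\ell)\ge2\varepsilon$ and $s_\ell$ is not good, then the conditional expectation of the next squared increment is at least $\varepsilon^2/m$. Hence

$$\sum_{s\text{ good}}\frac{|W_s|}{n}=\sum_{\ell<L}\mathbb P(s_\ell\text{ is good})\ge 2\varepsilon L-\frac m{\varepsilon^2}.$$

Let $s$ be good, and put $w=|W_s|/m$. Reveal its first $\lceil\varepsilon w/2\rceil$ hyperedges one at a time. Before each step, every $W_{si}$ has at least $\varepsilon w/2$ unused elements of $A$. So each of these hyperedges lies in $A$ with conditional probability at least $(\varepsilon/2)^m$, and none does with probability at most $\exp(-(\varepsilon/2)^{m+1}w)$.

By independence, $A$ contains no hyperedge with probability at most

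$$\exp\Big(-(\varepsilon/2)^{m+1}\,\frac nm\,\big(2\varepsilon L-m/\varepsilon^2\big)\Big).$$

This is at most $e^{-n}$ for large $L$, which proves (1). Fix such an $L$.

(2) *For $N\ge2g$, the expected number of cycles of length less than $2g$ in the incidence graph is at most $C=\sum_{t<g}(2m^L)^t$.*

Such a cycle consists of distinct elements $v_1,\dots,v_t$ and distinct hyperedges $E_1,\dots,E_t$, with $2\le t<g$ and $v_i,v_{i+1}\in E_i$ (indices modulo $t$). There are at most $n^t$ choices for the elements. These determine the word of each $E_i$, which is the longest common prefix of $v_i$ and $v_{i+1}$.

For $i=1,\dots,t$ in turn, reveal the hyperedge with this word that contains $v_i$. If it differs from the earlier ones, it contains $v_{i+1}$ with conditional probability at most $1/(N-g)\le2/N$. Summing $n^t(2/N)^t$ over $t$ proves (2).

Choose $N$ so large that $2C\le n/2$. By (1), (2), a union bound and Markov's inequality, there is an outcome with at most $2C$ short cycles in which every set of at least $n/(2k)$ elements contains a hyperedge. Take a set $D$ consisting of one element from each short cycle, and discard the hyperedges meeting $D$.

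No short cycle remains. Any $k$-coloring has a class with at least $n/(2k)$ elements outside $D$, and these elements contain a surviving hyperedge. ∎

The case $m=2$ gives an ordered-graph form of the cut test in [13].

**Proposition 2.4.** *Let $H$ have an edge. Suppose that whenever $V(H)$ is split into two nonempty intervals, two of the edges between them have a common end. Then $H$ is avoidable.*

*Proof.* Take the graph given by Lemma 2.3 with $m=2$, ordered lexicographically. Suppose that it contains a copy of $H$, and let $s$ be the longest word such that $W_s$ includes this copy. Since $H$ has an edge, $|s|<L$. The copy meets both $W_{s1}$ and $W_{s2}$, but the edges between these sets are pairwise disjoint, a contradiction. ∎

For example, $\langle14,15,26,36\rangle$ is avoidable, although it contains none of the obstructions in Theorem 1.8.

We next put an order on Tutte's construction [6], using the hypergraphs of Lemma 2.3.

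**Construction of $T_k$.** Fix $g$, and let $T_2$ be one edge. Given $T_k$, apply Lemma 2.3 with $m=|V(T_k)|$. Let $T_{k+1}$ be the following tree extension of $T_k$. Its new vertices are the elements of $W$. For each hyperedge $E$ that is an $s$-edge, one copy $C_E$ of $T_k$ sits at $s$, and its $i$th vertex is joined to the element of $E$ in $W_{si}$.

**Proposition 2.5.** *The graph $T_k$ has chromatic number at least $k$ and girth at least $g$. It contains none of $P_1$, $P_2$, $Q_1$, $\overline{Q_2}$.*

*Proof.* The statement is clear for $k=2$. Assume it for $T_k$. In a proper $k$-coloring of $T_{k+1}$, some hyperedge $E$ would be monochromatic, leaving only $k-1$ colors for $C_E$. So $\chi(T_{k+1})\ge k+1$.

A cycle that does not lie in one copy becomes, when the copies are contracted, a nonempty closed trail in the incidence graph. Its length is therefore at least $2g$. This proves the girth bound.

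We need two facts about the order.

(1) *A vertex $w$ of a copy $C$ has exactly one new neighbor, and that neighbor follows every vertex of $C$ before $w$. In particular, it is the last left neighbor of $w$.*

Indeed, if $w\in S_{si}$, then this neighbor lies in $U_{si}$.

(2) *Suppose that a new vertex has neighbors $w<w'$, in copies $C$ and $C'$ respectively. Then $C$ precedes $w'$ and follows every vertex of $C'$ before $w'$.*

Let $w\in S_{si}$ and $w'\in S_{s'j}$. Both $si$ and $s'j$ are prefixes of the word of the new vertex, and $s\ne s'$ by the disjointness in Lemma 2.3. Since $w<w'$, the word $s$ is the longer one. Hence $C\subseteq U_s\subseteq U_{s'j}$, which proves (2).

Suppose that $T_{k+1}$ contains one of the four graphs, on vertices $x_1<x_2<\cdots$. That graph is connected and does not lie in one copy, so it uses a new vertex. Recall that a new vertex has no left neighbor.

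**Case 1: $P_1=\langle12,13,24\rangle$.** Only $x_1$ can be new. Then $x_4$ is in the copy of $x_2$, so $x_4<x_3$ by (2).

**Case 2: $P_2=\langle13,14,24\rangle$.** By (1) applied to $x_4$, the vertex $x_1$ is not new. So $x_2$ is new, and $x_1,x_3,x_4$ lie in one copy. Now (1) gives $x_3<x_2$.

**Case 3: $Q_1=\langle13,15,23,24\rangle$.** By (1) applied to $x_3$, the vertex $x_1$ is not new. So $x_2$ is new, and $x_1,x_3,x_5$ lie in one copy. Now (2) gives $x_5<x_4$.

**Case 4: $\overline{Q_2}=\langle14,25,34,35\rangle$.** By (1), neither $x_1$ nor $x_2$ is new, so $x_3$ is new. The vertices $x_1,x_4$ lie in one copy, and so do $x_2,x_5$. Now (2) gives $x_2<x_1$.

Every case is contradictory. ∎

Theorem 1.2 follows from Propositions 2.2 and 2.5 by taking mirrors.

## 3 Proof of Theorem 1.6

For $F_1$ and $F_3$ we use a tree extension in which each new vertex has only $k$ neighbors, as in Zykov's construction [17]. Joining leaves to a few ancestors and letting the coloring select a branch is an idea from Alon et al. [1]. Our choice of ancestors uses an Ackermann-type recursion, in the spirit of Hart and Sharir [12].

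For a word $s$ of length $L$ and $h\in[L]$, let $s[h]$ be obtained by deleting its last $h-1$ letters.

**Lemma 3.1.** *For all $m\ge2$ and $k\ge1$, there are $L$, a map $\tau:[L]\to[k]$, and integers $h_1(s)<\dots<h_k(s)$ in $[L]$ for each $s\in[m]^L$, with the following properties.*

- *$\tau(h_j(s))=j$ for all $s$ and $j$.*
- *Let $h=h_j(s)$. If $s'$ follows $s$ lexicographically and $s'[h]=s[h]$, then no $h_i(s')$ lies strictly between $h$ and $h_k(s)$.*

*Proof.* Take a finite rooted tree with $k$ levels and ordered children, numbered $1,\dots,L$ in preorder, in which a node numbered $h$ has $m^{h-1}$ children unless it is on level $k$. Such a tree exists for every starting number, by induction on the number of levels: build the subtrees of the root one after another. Let $\tau(h)$ be the level of node $h$.

Set $h_1(s)=1$ for all $s$. Suppose that $h_j$ has been defined, where $j<k$, and let $h=h_j(s)$. List lexicographically the words $s'$ with $h_j(s')=h$ and $s'[h]=s[h]$. There are at most $m^{h-1}$ of them. If $s$ is the $r$th, let $h_{j+1}(s)$ be the $r$th child of $h$. Thus $h_1(s),\dots,h_k(s)$ is a path from the root to a leaf, and the first property holds.

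For the second, suppose that $h<h_i(s')<h_k(s)$. Since the numbering is a preorder, $h_i(s')$ is a proper descendant of $h$. So $h_j(s')=h$ and $i>j$. Then $s'$ follows $s$ in the same list, and $h_{j+1}(s')$ is a later child of $h$ than $h_{j+1}(s)$. Hence $h_i(s')\ge h_{j+1}(s')>h_k(s)$, a contradiction. ∎

**Construction of $X_k$.** Let $X_2$ be one edge. Given $X_k$, apply Lemma 3.1 with $m=|V(X_k)|$. Form a tree extension $X_{k+1}$ of $X_k$ with one copy at every word of length less than $L$, and one new vertex $a_s$ for every word $s$ of length $L$. Write $S_t=\{w_t\}$. Join $a_s$ to $w_{s[h_j(s)]}$ for $j=1,\dots,k$.

The new vertices occur in lexicographic order, and $a_s<w_{s[1]}<\dots<w_{s[L]}$. For nonempty $t$, the set $U_t$ is an interval that ends just before $w_t$.

**Proposition 3.2.** *The graph $X_k$ has chromatic number at least $k$, and contains neither $F_1$ nor $F_3$.*

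*Proof.* The statement is clear for $k=2$. Assume it for $X_k$, and suppose that $X_{k+1}$ is properly colored with $[k]$. Every copy uses all $k$ colors. So we can choose a word $s$, one letter at a time, such that $w_{s[h]}$ has color $\tau(h)$ for $h=L,\dots,1$. Then $a_s$ has neighbors of all $k$ colors, a contradiction.

(1) *If an edge $xy$ has $x\in U_t$ and $y>w_t$, then $x$ is new and $y=w_{t'}$ for a proper prefix $t'$ of $t$.*

Every copy that meets $U_t$ is contained in $U_t$, so $x=a_s$ for some $s$ beginning with $t$. Then $y=w_{t'}$ for a prefix $t'$ of $s$, and $y>w_t$ forces $t'$ to be shorter than $t$.

(2) *Let $C$ be the copy sitting at $s$, and let $w\in V(C)$. An edge $xy$ with $x,y\in U_s$ and $x<w<y$ is an edge of $C$.*

Otherwise $x\notin V(C)$, so $x\in U_{sp}$ for some $p$ with $w_{sp}\le w$. By (1), $y=w_{t'}$ for a prefix $t'$ of $s$. This vertex is outside $U_s$, which proves (2).

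Suppose that $x_1<\dots<x_5$ form $F_1=\langle13,15,24\rangle$. If $x_1$ lies in a copy $C$, then so do $x_3$ and $x_5$. By (2), so do $x_2$ and $x_4$, contrary to the induction hypothesis.

Hence $x_1=a_s$ for some $s$, and $x_3=w_{s[h]}$ with $h=h_j(s)$ for some $j$. Then $x_2\in U_{s[h]}$. By (1), $x_2=a_{s'}$, where $s'$ follows $s$ and $s'[h]=s[h]$, and $x_4=w_{s[h']}$ with $h'=h_i(s')>h$ for some $i$. Since $x_4<x_5$, we have $h'<h_k(s)$. This contradicts Lemma 3.1.

Now suppose that $x_1<\dots<x_5$ form $F_3=\langle13,35,24\rangle$. The vertex $x_3$ has a left neighbor, so $x_3=w_{sj}$ lies in a copy $C$, and so does $x_5$. The vertex $x_1$ lies in $C$ or in $U_{sj}$. Thus all five vertices are in $U_s$, and $x_2x_4$ is an edge of $C$ by (2). Then $x_2$ precedes $U_{sj}$, and so $x_1$ lies in $C$ as well. This contradicts the induction hypothesis. ∎

For $F_2$ we order a version of Burling's construction [5]. A *gap* is a position between two consecutive vertices or at either end of the order. A vertex $y$ is *visible* from a gap $\sigma$ if $\sigma<y$ and no edge $uv$ satisfies $\sigma<u<y<v$.

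**Proposition 3.3.** *For every $k$ there is an $F_2$-free ordered graph $Y_k$ such that, in every proper coloring, at least $k$ colors are visible from some gap.*

*Proof.* Let $Y_1$ be one vertex. Given $Y_k$, form a *block* as follows. Take a copy $Y$ of $Y_k$. For each gap $\rho$ of $Y$, add a vertex $d_\rho$ before $Y$, adjacent to the vertices of $Y$ visible from $\rho$.

The block is $F_2$-free. Indeed, in a copy of $F_2=\langle12,14,35\rangle$ on $x_1<\dots<x_5$, the vertex $x_2$ has a left neighbor, so $x_2,\dots,x_5$ lie in $Y$. Hence $x_1=d_\rho$ for some $\rho$. But then $\rho<x_2<x_3<x_4<x_5$, and the edge $x_3x_5$ shows that $x_4$ is not visible from $\rho$.

Obtain $Y_{k+1}$ by inserting a block into every gap of an outer copy of $Y_k$, with no further edges. Each component of $F_2$ has a vertex between two vertices of the other. So a copy of $F_2$ that meets a block lies entirely in that block, and therefore $Y_{k+1}$ is $F_2$-free.

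Consider a proper coloring of $Y_{k+1}$. Some gap $\sigma$ of the outer copy sees a set $A$ of outer vertices with at least $k$ colors. In the block inserted at $\sigma$, some gap $\rho$ of $Y$ sees a set $B\subseteq V(Y)$ with at least $k$ colors.

In $Y_{k+1}$, the set $A\cup B$ is visible from $\rho$, and $A\cup\{d_\rho\}$ is visible from the gap just before $d_\rho$. If $A\cup B$ has only $k$ colors, then $A$ and $B$ have the same colors, and $d_\rho$ has a different one. Either way, some gap sees $k+1$ colors. ∎

Propositions 3.2 and 3.3 prove Theorem 1.6.

## 4 Characterization of connected graphs with no member of $\mathcal O$

The lemma below extends the structure theorem of [10], which concerns trees whose edges all join two intervals.

**Lemma 4.1.** *A connected ordered graph $H$ with at least one edge and no member of $\mathcal O$ is a $z$-chain.*

*Proof.* Write every edge as $uv$ with $u<v$. Call it *right-extendable* if $u$ has a neighbor after $v$, and *left-extendable* if $v$ has a neighbor before $u$. The mirrors of the following three statements hold as well.

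(1) *The ends of an edge do not both have neighbors strictly between them.*

Such neighbors give $K_3$, $B_2$ or $P_2$.

(2) *No two right-extendable edges have the same right end.*

Suppose that $u_1v$ and $u_2v$ are right-extendable, where $u_1<u_2$. Let $w_i>v$ be a neighbor of $u_i$. We obtain $Q_1$ if $w_1>w_2$, $Q_2$ if $w_1<w_2$, and $P_2$ if $w_1=w_2$.

(3) *The right end of a right-extendable edge has no right neighbor.*

Suppose that $u<v<y$, that $uv$ and $uy$ are edges, and that $v$ has a right neighbor $b$. We obtain $B_1$ if $b<y$, $K_3$ if $b=y$, and $P_1$ if $b>y$.

If $uv$ is right-extendable, its *right successor* is $uv'$, where $v'$ is the first neighbor of $u$ after $v$. Left successors are defined symmetrically. The successor relation generates an equivalence relation on the edges. Edges with a common left end are equivalent, as are edges with a common right end.

(4) *Every equivalence class is a $z$-tree.*

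By (1), an edge is a successor of at most one edge. Successors are strictly longer, so each class is a rooted tree under the successor relation. Start at its root, and follow successors while there is exactly one. Each step adds a new first or last vertex, as in Definition 1.3.

Let $ij$ be the edge at which this stops. If it has no successor, we have exhausted the class. Otherwise it is extendable in both directions. By (2) and its mirror, no edge $hj$ with $h<i$ is right-extendable, and no edge $il$ with $l>j$ is left-extendable. So these are exactly the remaining edges of the class. Adding them in order of length again follows Definition 1.3. This proves (4).

In a $z$-tree, every vertex of the right side other than the last is the right end of a right-extendable edge. This is because the next vertex of that side was joined to one of its neighbors.

Suppose that a vertex $v$ belongs to two classes. Then its left edges lie in one class and its right edges lie in the other. By (3) and the preceding paragraph, $v$ is the last vertex of the first class. By symmetry, it is the first vertex of the second. Since $H$ is connected, the classes are joined end to end, and $H$ is a $z$-chain. ∎

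## 5 Constructions of unavoidable graphs

### 5.1 Proof of Theorem 1.4

For a $z$-tree $Z$, let $Z[H]$ be obtained by inserting $H$ between the two sides of $Z$, with no further edges. If $H$ is empty, this is $Z$. The first three parts of the next lemma are essentially in [2] and [10], and the fourth extends a reduction in [2]. We include the short proofs.

**Lemma 5.1.**

1. *If $Z$ is a $z$-tree with $q$ edges, then $f(Z)\le2q-1$.*
2. *$f(H_1\circ H_2)\le f(H_1)+f(H_2)$.*
3. *Adding isolated vertices preserves unavoidability.*
4. *If $Z$ is a $z$-tree and $H$ is unavoidable, then $Z[H]$ is unavoidable.*

*Proof.* For part 1, we show by induction that a $Z$-free graph on $n$ vertices has at most $(q-1)(n-1)$ edges. This is clear for $q=1$. By symmetry, assume that the final step in building $Z$ added a last vertex, and let $Z'$ be the previous tree. Delete the longest right edge at every vertex. This removes at most $n-1$ edges, and any remaining copy of $Z'$ would extend to $Z$ by a deleted edge. The edge bound follows. It applies to all subgraphs, so greedy coloring uses at most $2q-1$ colors.

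For part 2, let $G$ be $(H_1\circ H_2)$-free, and let $A$ be the set of last vertices of copies of $H_1$. Then $G-A$ is $H_1$-free and $G[A]$ is $H_2$-free.

For part 3, let $H$ have $h$ vertices and arise from $H'$ by adding isolated vertices. In an $H$-free graph, discard the first $h$ and the last $h$ vertices, and split the others by position modulo $h+1$. Each class is $H'$-free. Hence $f(H)\le2h+(h+1)f(H')$.

For part 4, let $c=f(H)$, and let $G$ be $Z[H]$-free. Split $V(G)$ greedily into intervals of chromatic number $c+1$, allowing the last to have smaller chromatic number. Every interval except the last contains $H$. Color the intervals properly, alternating between two disjoint palettes of size $c+1$.

Every monochromatic edge now passes over a whole interval, and hence over a copy of $H$. So a monochromatic copy of $Z$ would give $Z[H]$, by considering its initial edge. Therefore $\chi(G)\le2(c+1)f(Z)$. ∎

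*Proof of Theorem 1.4.* Statement 1 implies statement 2 by Theorem 1.2, and statement 2 implies statement 3 by Lemma 4.1. Assume statement 3. We prove statement 1 by induction on $|V(H)|$. Edgeless graphs are unavoidable, so by Lemma 5.1 we may assume that $H$ has no isolated vertex.

Let $C=Z_1\circ\dots\circ Z_r$ be the component containing the first vertex. If an edge of another component passed over a vertex of $C$, it would cross an edge of $C$, since $C$ is connected. So every other component lies either after $C$ or between two consecutive vertices of some $Z_i$.

Suppose that these two vertices are on the same side of $Z_i$. Since $Z_i$ is connected, some vertex on the opposite side has neighbors both before and after the inserted component. This gives $B_3$ or $\overline{B_3}$, which is impossible. So the component lies between the two sides of $Z_i$.

Consequently $H$ is contained in

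$$Z_1[H_1]\circ\dots\circ Z_r[H_r]\circ K_2\circ H_0,$$

where each $H_i$ is a union of components other than $C$, and the last two factors are omitted if $H_0$ is empty. Each nonempty $H_i$ is unavoidable by induction. Lemma 5.1 now shows that $H$ is unavoidable. ∎

*Proof of Corollary 1.5.* For a $z$-chain, parts 1 and 2 of Lemma 5.1 give $f(H)\le2|E(H)|-1=2|V(H)|-3$. Any other connected graph with an edge contains a member of $\mathcal O$ by Lemma 4.1, and Theorem 1.2 applies. ∎

### 5.2 Proof of Theorem 1.8

We use two known results.

**Theorem 5.2** (Bourneuf et al. [4]). *For every $t$ there is $c$ such that every ordered graph with chromatic number greater than $c$ can be split into $t$ intervals with an edge between every two of them.*

Choosing suitable edges between these intervals shows that every ordered matching is unavoidable.

**Theorem 5.3** (Weidert [16]; see [2, Theorem 4]). *The graph $M=\langle13,14,25,26\rangle$ is unavoidable.*

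One further graph needs its own argument.

**Lemma 5.4.** *Every $\langle14,23,35\rangle$-free ordered graph $G$ satisfies $\chi(G)\le7$.*

*Proof.* Let $V'$ be the set of vertices with a left neighbor. The other vertices form an independent set. Obtain $G'$ from $G[V']$ by deleting each edge that joins a vertex to its last right neighbor in $G$. The deleted edges form a forest, so $\chi(G)\le1+2\chi(G')$. We will color $G'$ with three colors.

For $w,v\in V'$, write $w\to v$ if $w<v$ and $w$ has a neighbor in $G$ after $v$. Let $\prec$ be the transitive closure of $\to$. Every edge $uv$ of $G'$ with $u<v$ satisfies $u\to v$.

(1) *If $w\prec v$, then no left neighbor of $v$ precedes a left neighbor of $w$, with neighbors taken in $G$.*

For $w\to v$, a violation gives the excluded graph. The general case follows along a chain, since every vertex of $V'$ has a left neighbor.

(2) *The $\prec$-predecessors of any vertex form a chain under $\prec$.*

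Let $w<w'$ be predecessors of $v$, and take a sequence $w=b_0\to\dots\to b_r=v$. Either $w'$ is one of its terms, or $b_i<w'<b_{i+1}$ for some $i$, in which case $b_i\to w'$. In both cases $w\prec w'$, which proves (2).

Define levels from left to right. If $v$ has no predecessor, put $\ell(v)=0$. Otherwise let $v^-$ be its last predecessor. Put $\ell(v)=\ell(v^-)+1$ if $v$ has a left neighbor in $G'$ of level $\ell(v^-)$, and put $\ell(v)=\ell(v^-)$ otherwise. Along a chain of predecessors, the level never decreases and rises by at most one at a time.

Let $uv$ be an edge of $G'$ with $u<v$. The definition gives $\ell(u)<\ell(v)$. Suppose that $\ell(v)\ge\ell(u)+3$, and let $w$ be the first predecessor of $v$ of level $\ell(u)+2$. Then $w$ has a left neighbor $a\prec w$ of level $\ell(u)+1$. Both $u$ and $a$ are predecessors of $v$, so $u<a$. This contradicts (1).

Thus $\ell(v)-\ell(u)\in\{1,2\}$, and the levels modulo $3$ give a proper coloring of $G'$. ∎

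*Proof of Theorem 1.8.* Necessity follows from Theorems 1.2 and 1.6. For sufficiency, let $H$ have at most three edges and contain none of the listed graphs. By Lemma 5.1, Theorem 1.4 and Theorem 5.2, we may assume that $H$ has no isolated vertex, has two crossing components, and is not a matching. So $H$ consists of a two-edge path and an edge that crosses it.

Up to taking mirrors, either the center of the path is its first vertex, or the path is monotone. The first possibility gives five graphs and the second gives three. After removing $F_1,F_2,F_3$, the following remain.

- The graphs $\langle13,24,25\rangle$ and $\langle13,14,25\rangle$ are contained in $M$, so they are unavoidable.
- The graph $\langle13,24,45\rangle$ is contained in $M\circ K_2$, so it is unavoidable by Lemma 5.1.
- The graph $\langle14,23,35\rangle$ is unavoidable by Lemma 5.4.
- The last graph is $\langle14,23,25\rangle$. In a graph avoiding it, no vertex is a right neighbor of two vertices while being neither the first nor the last right neighbor of either. So every subgraph on $n\ge1$ vertices has fewer than $3n$ edges, and the chromatic number is at most $6$. ∎
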